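# On the union and Fatou–Zygmund theorems for completely Sidon sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pisier proved that completely Sidon subsets of discrete groups are stable under finite unions and have the Fatou–Zygmund property. For sets with constant $C$, his estimates are $O(C^2\log C)$ and $O(C^4)$ respectively. We lower the second one to $O(C^3)$, even for a finite union of such sets. We show that the exponent 2 in the first one cannot be lowered for finite unions, and that no linear estimate holds for two sets. Lastly, we exhibit an infinite completely Sidon set in a torsion group. Thus a completely Sidon set need not be a finite union of translates of free sets, which answers the main question left open by Pisier.

MSC: 43A46, 46L07

Let $G$ be a discrete group. For $\Lambda\subset G$, let $C(\Lambda)$ be the least $C$ such that every function $z$ from $\Lambda$ to the contractions on a finite dimensional Hilbert space $H$ can be written
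$$z(t)=\eta^*\pi(t)\xi\qquad(t\in\Lambda),$$
where $\pi$ is a unitary representation of $G$ on some $\hat H$, and $\xi,\eta\in B(H,\hat H)$ satisfy $\|\xi\|\|\eta\|\le C$. The set $\Lambda$ is *completely Sidon* if $C(\Lambda)<\infty$. By [P, Prop. 2.1], this means that $\Lambda$ spans in $C^*(G)$ the canonical copy of $\ell_1(\Lambda)$ with its maximal operator space structure.

In [P], Pisier extended to these sets two theorems of Drury [D1, D2] on commutative Sidon sets. The first is the union theorem. Let
$$u(k,C)=\sup\{C(\Lambda_1\cup\dots\cup\Lambda_k)\ :\ C(\Lambda_j)\le C\ \text{ for all } j\},$$
where all groups are allowed. Pisier's interpolation theorem, with the refinement based on Méla's work [M], gives
$$u(k,C)=O\big(kC^2\log (2kC)\big).\tag{0.1}$$
(Apply [P, Th. 3.1, Rem. 3.4] to each set with $\varepsilon=1/(2kC^2)$, and add.) He asks whether this can be improved, and observes that even $u(2,C)=O(C)$ had not been excluded.

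The second is the Fatou–Zygmund theorem. For a symmetric set $\Lambda\subset G\setminus\{1\}$, let $FZ(\Lambda)$ be the least $F$ with the following property: any function $\varphi$ from $\Lambda$ to the unit ball of a unital $C^*$-algebra that is Hermitian, i.e. $\varphi(t^{-1})=\varphi(t)^*$, has a positive definite extension $\Phi$ to $G$ with $\Phi(1)=F\cdot1$. The estimate in [P, §4] is $FZ(\Lambda)=O(C(\Lambda)^4)$.

We know of no later improvement of either estimate. Our results are as follows.

**Theorem A.** *If $\Lambda_1,\dots,\Lambda_k\subset G\setminus\{1\}$ are symmetric and completely Sidon, then*
$$FZ(\Lambda_1\cup\dots\cup\Lambda_k)\le 64\,\big(C(\Lambda_1)+\dots+C(\Lambda_k)\big)^3 .$$

For one set this replaces $C^4$ by $C^3$. For two sets, composing the two estimates of [P] gives $C^8\log^4C$, and we again obtain $C^3$.

**Theorem B.** *Let $\varepsilon>0$. There are $k_\varepsilon$ and $c_\varepsilon>0$ such that, for all $C\ge1$:*

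1. *$u(k,C)\ge c_\varepsilon\, k\,C^{2-\varepsilon}$ for every $k\ge k_\varepsilon$;*
2. *$u(2,C)\ge \frac12 C^{4/3}$.*

*The examples are finite subsets of free groups.*

So neither the power of $k$ nor the power of $C$ can be lowered in (0.1). The exponent 2 is also optimal in the interpolation theorem for a single set (Corollary 4.7).

**Theorem C.** *For every $\varepsilon>0$ there is a torsion group containing an infinite set $\Lambda$ with $C(\Lambda)\le1+\varepsilon$.*

The Problem stated in the introduction of [P] asks whether every completely Sidon set is a finite union of translates of free sets. It is also asked there whether a group with an infinite completely Sidon set must contain $\mathbb F_2$. A torsion group has no nonempty free subset, so both answers are negative. For $L$-sets, the first question had been answered negatively by Fendler (see [P, Rem. 6.2]).

We do not decide whether the logarithm in (0.1) is needed. Nor do we find the exact exponent for $u(2,C)$, which lies in $[4/3,2]$, or for $FZ$, which lies in $[2,3]$.

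## 1. Notation and background

A function $f$ from a group to a $C^*$-algebra is called positive definite (p.d.) if all the matrices $[f(x_i^{-1}x_j)]$ are positive. Equivalently, it extends to a completely positive (c.p.) map on the full $C^*$-algebra. We write $\|\cdot\|_p$ for the unnormalized Schatten norms.

For a group $\Gamma$, let $\lambda$ be the left regular representation, $M_\Gamma$ the von Neumann algebra it generates, and $\tau$ the canonical trace. By [P, Th. 2.7] there is a c.p. map
$$P_\Gamma:M_\Gamma\otimes_{\max}M_\Gamma\to C^*(\Gamma),\qquad P_\Gamma(a\otimes b)=\sum\nolimits_\gamma a(\gamma)b(\gamma)\,\gamma ,\tag{1.1}$$
where $a(\gamma),b(\gamma)$ are the Fourier coefficients. This is Pisier's substitute for Drury's convolution.

For a symmetric set $\Lambda\subset G\setminus\{1\}$ we put
$$\Gamma=\Gamma_\Lambda=\langle g_t\ (t\in\Lambda)\mid g_tg_{t^{-1}}=1\rangle .$$
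This is a free product of copies of $\mathbb Z$ and $\mathbb Z_2$. It is residually finite and its Cayley graph is a tree. We denote by $|\gamma|$ the word length and by $q:\Gamma\to G$ the morphism $g_t\mapsto t$.

The following fact is due to Bożejko [B].

**Lemma 1.1.** *Let $z_t$ be contractions with $z_{t^{-1}}=z_t^*$. The function given on reduced words by $f(1)=1$ and $f(g_{t_1}\cdots g_{t_j})=z_{t_1}\cdots z_{t_j}$ is p.d. on $\Gamma$. In particular this applies to any free group.*

*Proof.* Moving outwards from $1$ in the tree, define isometries by $V_{vg_t}=V_vz_t+W(1-z_t^*z_t)^{1/2}$. Here $W$ is, each time, an isometry onto a new orthogonal summand. Then $V_u^*V_v=f(u^{-1}v)$. ∎

## 2. A scalar function attached to a completely Sidon set

In this section and the next, $\Lambda=\Lambda_1\cup\dots\cup\Lambda_k$ is as in Theorem A, with all $\Lambda_j$ nonempty. We set
$$C_j=C(\Lambda_j),\qquad \delta=\Big(2\sum\nolimits_j C_j\Big)^{-1}\le\tfrac12 .$$

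**Lemma 2.1.** *There is a real p.d. function $c$ on $\Gamma$ such that*
$$c(1)=1,\qquad c=0\ \text{ on }\ \ker q\setminus\{1\},\qquad c(g_t)\ge\delta\quad(t\in\Lambda).$$

*Proof.* Assume first $k=1$. Let $\sigma$ be the regular representation of a finite quotient of $\Gamma$, and let $\mathrm{tr}_0$ be the normalized trace. Write $\sigma(g_t)=C_1\eta^*\pi(t)\xi$ with contractions $\xi,\eta$. Taking adjoints at $t^{-1}$, we also have $\sigma(g_t)=C_1\xi^*\pi(t)\eta$. Put $\zeta_\pm=(\xi\pm\eta)/2$ and
$$\psi_\pm(s)=\zeta_\pm^*\pi(s)\zeta_\pm+1_{\{s=1\}}(I-\zeta_\pm^*\zeta_\pm).$$
These functions are p.d. on $G$, they equal $I$ at $1$, and $\psi_+(t)-\psi_-(t)=\sigma(g_t)/C_1$ on $\Lambda$. Define
$$c_\sigma(\gamma)=\tfrac12\,\mathrm{Re}\,\mathrm{tr}_0\Big(\big[\psi_+(q\gamma)+(-1)^{|\gamma|}\psi_-(q\gamma)\big]\,\sigma(\gamma)^*\Big).$$
This is p.d. Indeed, $(-1)^{|\gamma|}$ is a character, and a function of the form $\mathrm{tr}_0(\zeta^*\pi'(\gamma)\zeta\,\sigma(\gamma)^*)$ is a diagonal coefficient of $\pi'\otimes\bar\sigma$.

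We have $c_\sigma(1)=1$ and $c_\sigma(g_t)=1/(2C_1)$. Also $c_\sigma(\gamma)=0$ whenever $q\gamma=1$ and $\sigma(\gamma)\ne I$. Take for $c$ a pointwise cluster point along the directed set of finite quotients.

For general $k$, apply this to each $\Lambda_j$ and extend the resulting function by zero from the subgroup $\Gamma_{\Lambda_j}$ to $\Gamma$. Then average with the weights $C_j/\sum_iC_i$. ∎

**Lemma 2.2.** *There is a p.d. function $\mathcal U:G\to M_\Gamma$ with $\mathcal U(1)=1$ and Fourier series $\mathcal U(s)=\sum_{q\gamma=s}c(\gamma)\lambda(\gamma)$. Moreover*
$$\sum\nolimits_{q\gamma=s}c(\gamma)^2\le1\qquad(s\in G),\tag{2.1}$$
*and for every p.d. function $f$ from $\Gamma$ to a $C^*$-algebra, the function $s\mapsto\sum_{q\gamma=s}c(\gamma)^2f(\gamma)$ is p.d. on $G$.*

*Proof.* Write $c(\gamma)=\langle\xi,\pi(\gamma)\xi\rangle$. For $x\in G$ define $V_x$ on $\ell_2(\Gamma)$ by
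$$V_xe_\alpha=\pi(\alpha^{-1})\xi\otimes e_{x\,q(\alpha)} .$$
Then $\langle V_xe_\alpha,V_ye_\beta\rangle$ equals $c(\alpha\beta^{-1})$ if $q(\alpha\beta^{-1})=x^{-1}y$, and equals $0$ otherwise. By Lemma 2.1, each $V_x$ is an isometry. The operator $V_x^*V_y$ commutes with right translations and depends only on $x^{-1}y$. We call it $\mathcal U(x^{-1}y)$. Now (2.1) is the inequality $\|\mathcal U(s)e_1\|\le1$.

The function $s\mapsto\mathcal U(s)\otimes\mathcal U(s)$ is p.d. with values in $M_\Gamma\otimes_{\max}M_\Gamma$. For the last assertion, compose it with (1.1) and then with the c.p. map defined by $f$. ∎

## 3. Fatou–Zygmund property

Suppose Lemma 2.2 is used with Haagerup's function $\rho^{|\gamma|}$ as a factor, as in [P]. On $\Lambda$ we get a main term of size $\rho\delta^2$ and an error of size $\rho^2$. This forces $\rho\lesssim\delta^2$ and explains the exponent 4. We will modify Haagerup's function so that the words of length two do not contribute to the error. This is possible because the Cayley graph of $\Lambda$ is sparse.

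For $x,y\in G$ write $x\sim y$ if $x^{-1}y\in\Lambda$.

**Lemma 3.1.** *Every finite nonempty $V\subset G$ contains a point with at most $4/\delta^2$ neighbours in $V$.*

*Proof.* Let $d(x)$ be the degree of $x$ in $V$ and let $d=\min d(x)$. We may assume $d\ge1$. On $\ell_2(V)\otimes\ell_2(\Gamma)$ consider
$$A=\sum_{x\sim y}\frac{e_{xy}\otimes\lambda(g_{x^{-1}y})}{\max\{d(x),d(y)\}^{1/2}},\qquad B=\sum_{x,y\in V}\sqrt{d(x)d(y)}\;e_{xy}\otimes\mathcal U(x^{-1}y).$$
By Lemma 2.2, $B\ge0$.

The operator $A$ is a weighted adjacency operator of a graph on $V\times\Gamma$. This graph is a forest, since the labels along a path without backtracking form a reduced word. Choose a root in each component and write $A=A_1+A_1^*$, where $A_1$ sends each vertex to the weighted sum of its children. These sums are orthogonal and have norm at most 1. Hence $\|A\|\le2$, and
$$2\sum_xd(x)\ \ge\ (\mathrm{tr}\otimes\tau)(AB)=\sum_{x\sim y}\min\{d(x),d(y)\}^{1/2}\,c(g_{y^{-1}x})\ \ge\ \delta\sqrt d\,\sum_xd(x).\qquad∎$$

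**Lemma 3.2.** *Let $\rho=\delta/4$. There is a real p.d. function $h$ on $\Gamma$ with $h(1)=1$ such that*

1. *$h(g_t)=\rho$ for all $t\in\Lambda$;*
2. *$h(\gamma)=0$ if $|\gamma|=2$ and $q\gamma\in\Lambda$;*
3. *$|h(\gamma)|\le(2\rho)^{|\gamma|}$ for all $\gamma$.*

*Proof.* Put $d=4/\delta^2$ and $\theta=\rho^2/(1-\rho^2)$. Then $d\theta\le1/2$.

*Step 1.* We find unit vectors $(u_t)_{t\in\Lambda}$ in a real Hilbert space with
$$|\langle u_s,u_t\rangle|\le\theta\quad(s\ne t),\qquad\langle u_s,u_t\rangle=-\theta\quad(s\sim t).$$
By compactness of the set of Gram matrices, it suffices to treat a finite subset of $\Lambda$. By Lemma 3.1 we can order it so that each element has at most $d$ earlier neighbours.

Suppose the vectors preceding $u_t$ are chosen, and let $D$ be the set of earlier neighbours of $t$. The Gram matrix of $(u_s)_{s\in D}$ is within $1/2$ of the identity as an operator on $\ell_\infty(D)$. So there is $p=\sum_{s\in D}\alpha_su_s$, with $|\alpha_s|\le2\theta$, such that $\langle p,u_s\rangle=-\theta$ for all $s\in D$.

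For an earlier $s\notin D$ we have $|\langle p,u_s\rangle|\le2d\theta^2\le\theta$. Also $\|p\|^2\le2d\theta^2\le1$. We obtain $u_t$ by adding to $p$ a vector of the right length in a new orthogonal direction.

*Step 2.* Let $e$ be a unit vector orthogonal to all the $u_t$. To the star of a vertex $v\in\Gamma$ attach the configuration
$$v\mapsto e,\qquad vg_t\mapsto\rho e+\sqrt{1-\rho^2}\,u_t\quad(t\in\Lambda).$$
Two adjacent stars share an edge, and both give the inner product $\rho$ to its endpoints.

We glue these configurations by the standard completion procedure for chordal patterns. Start with the star of $1$ and move outwards. At a vertex $v$ with parent $v'$, take an isometric copy of the configuration that matches the vectors $\xi_v,\xi_{v'}$ already chosen. Place the orthogonal complement of their plane in a new orthogonal summand.

This yields unit vectors $(\xi_v)_{v\in\Gamma}$. For each edge $vv'$, vectors on opposite sides of the edge are orthogonal modulo $\mathrm{span}(\xi_v,\xi_{v'})$.

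Let $v_0,v_1,\dots$ be a geodesic and put $h_j=\langle\xi_{v_0},\xi_{v_j}\rangle$. For $j\ge1$ write $v_{j-1}=v_jg_s$ and $v_{j+1}=v_jg_t$, and set $b_j=\langle u_s,u_t\rangle$. The projection of $\xi_{v_{j+1}}$ onto $\mathrm{span}(\xi_{v_{j-1}},\xi_{v_j})$ is $\rho\xi_{v_j}+b_j(\xi_{v_{j-1}}-\rho\xi_{v_j})$. Hence
$$h_0=1,\qquad h_1=\rho,\qquad h_{j+1}=\rho(1-b_j)h_j+b_jh_{j-1}.$$
In particular $\langle\xi_u,\xi_v\rangle$ depends only on $u^{-1}v$. This defines $h$ and gives (1).

If $s\sim t$, then $h(g_s^{-1}g_t)=\rho^2-\theta(1-\rho^2)=0$, which is (2). Finally, (3) follows by induction, because $|b_j|\le\theta$ and $2(1+\theta)\rho^2+\theta\le4\rho^2$. ∎

*Proof of Theorem A.* Let $\varphi$ be Hermitian with $\sup_\Lambda\|\varphi\|\le1$. Apply Lemma 1.1 to the contractions $z_t=\delta^2c(g_t)^{-2}\varphi(t)$, obtaining $f$. By Lemma 2.2 applied to $hf$, the function
$$\Phi_0(s)=\frac1{\rho\delta^2}\sum_{q\gamma=s}c(\gamma)^2h(\gamma)f(\gamma)$$
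is p.d. on $G$. By Lemma 2.1, $\Phi_0(1)=4\delta^{-3}\cdot 1$.

Let $t\in\Lambda$. The only word of length at most one above $t$ is $g_t$, and it contributes exactly $\varphi(t)$. The words of length two contribute nothing. By (2.1) and Lemma 3.2(3),
$$\|\Phi_0(t)-\varphi(t)\|\le\frac{(2\rho)^3}{\rho\delta^2}=\frac12 .$$
The error is again Hermitian. Repeating the construction on the successive errors and summing the geometric series, we get a p.d. extension $\Phi$ of $\varphi$ with
$$\Phi(1)=8\delta^{-3}\cdot1=64\Big(\sum\nolimits_j C_j\Big)^3\cdot1.\qquad∎$$

## 4. Lower bounds for unions

### 4.1. Reduction to matrix completion

Let $\Omega$ be a finite abelian group of order $K$, and let $X\subset\Omega\times\Omega$. We denote by $\kappa(X)$ the least number such that, for every $d$, any contractions $z_{ab}\in M_d$ given for $(a,b)\in X$ can be completed to a matrix in $M_K(M_d)$ of norm at most $\kappa(X)$. By duality, it is the best constant in the inequality
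$$\sum\nolimits_{a,b}\|M_{ab}\|_1\le\kappa(X)\,\|M\|_1\qquad(M\in M_K(M_d)\text{ supported on }X).\tag{4.1}$$

Let $F$ be the free group on the generators $\alpha_a,\beta_b$ $(a,b\in\Omega)$ and $g_\chi$ $(\chi\in\hat\Omega)$. Put
$$\Lambda(X)=\{\alpha_a\,g_\chi\,\beta_b\ :\ (a,b)\in X,\ \chi\in\hat\Omega\}.$$

**Lemma 4.1.** *We have $C(\Lambda(X))\le\kappa(X)$ and $C(\Lambda(\Omega\times\Omega))\ge K$.*

*Proof.* Given contractions $z$ on $\Lambda(X)$, complete the entries $z(\alpha_ag_\chi\beta_b)$, for each $\chi$, to a matrix $w^\chi$ of norm at most $\kappa(X)$. Apply Lemma 1.1 with
$$\alpha_a\mapsto e_{0a}\otimes I,\qquad g_\chi\mapsto w^\chi/\kappa(X),\qquad\beta_b\mapsto e_{b0}\otimes I .$$
The $(0,0)$ entry of the resulting function is p.d. It equals $I$ at $1$ and $z/\kappa(X)$ on $\Lambda(X)$. This proves the first inequality.

Let $A_\chi=\sum_a\chi(a)\alpha_a$ and $B_\chi=\sum_b\chi(b)\beta_b$ in $C^*(F)$. By orthogonality of characters, $\sum A_\chi A_\chi^*=\sum B_\chi^*B_\chi=K^2$. Hence
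$$x=\sum_\chi A_\chi g_\chi B_\chi=\sum_{a,\chi,b}\chi(a+b)\,\alpha_ag_\chi\beta_b\qquad\text{satisfies}\qquad\|x\|\le K^2.\tag{4.2}$$
Its coefficients have $\ell_1$-norm $K^3$, which proves the second inequality. ∎

So we must cover $\Omega\times\Omega$ by few sets with small $\kappa$. From now on $\Omega=(\mathbb Z_2)^n$ and $K=2^n$.

*Proof of Theorem B(2).* Let $X_\pm=\{(a,b):(-1)^{a\cdot b}=\pm1\}$. We claim that $\kappa(X_\pm)\le K^{3/4}$.

Let $M$ be supported on one of these sets, with $\|M\|_1=1$. Factor $M_{ab}=U_aV_b^*$ with $\sum\|U_a\|_2^2=\sum\|V_b\|_2^2=1$. Put
$$A_a=U_a^*U_a,\qquad B_b=V_b^*V_b,\qquad N_{ab}=\mathrm{tr}(A_a^{1/2}B_b^{1/2})=\|A_a^{1/4}B_b^{1/4}\|_2^2 .$$
By Hölder's inequality,
$$\|M_{ab}\|_1=\|A_a^{1/2}B_b^{1/2}\|_1\le(\mathrm{tr}A_a\,\mathrm{tr}B_b)^{1/4}N_{ab}^{1/2}.$$
Also $N_{ab}=0$ wherever $M_{ab}=0$. Since the Hadamard matrix has norm $K^{1/2}$,
$$\sum N_{ab}=\Big|\sum(-1)^{a\cdot b}\,\mathrm{tr}(A_a^{1/2}B_b^{1/2})\Big|\le K^{1/2}.$$
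As $\sum_{a,b}(\mathrm{tr}A_a\,\mathrm{tr}B_b)^{1/2}\le K$, Cauchy–Schwarz gives $\sum\|M_{ab}\|_1\le K^{3/4}$. This proves the claim.

Now take the largest $n$ with $K^{3/4}\le C$ and apply Lemma 4.1. ∎

### 4.2. Patterns with $\kappa$ close to $\sqrt K$

We now show that a very small set of free entries can bring the norm down to nearly $\sqrt K$. The scheme of truncating and iterating is modelled on Lyubarskii and Vershynin [LV]. Extractors and local constraints were used to construct almost Euclidean subspaces of $\ell_1$ by Indyk [I] and by Guruswami, Lee and Razborov [GLR].

Because our entries are matrices, we need the following theorem of De, Portmann, Vidick and Renner on Trevisan's extractor. It is [DPVR, §5.1] with error $1/8$, with the seeds listed as a family of maps. We identify $\{0,1\}^m$ with the field $\mathrm{GF}(2^m)$.

**Theorem 4.2** ([DPVR]). *There is an absolute constant $c_0\ge1$ such that, for $2\le m\le n-c_0$, there is a family $\mathcal S$ of $2^{O(\log^3n)}$ maps $s:\Omega\to\mathrm{GF}(2^m)$ with the following property. Let $A_a$ $(a\in\Omega)$ be positive matrices of any size $D$, with sum $A$, such that*
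$$A_a\le2^{-m-c_0}\,\frac{\mathrm{tr}A}{D}\,I\qquad(a\in\Omega).$$
*Then for some $s\in\mathcal S$,*
$$\sum_y\Big\|\sum_{s(a)=y}A_a-2^{-m}A\Big\|_1\le\tfrac14\,\mathrm{tr}A .$$

We view an operator $U:\mathbb C^D\to\ell_2(\Omega)\otimes\mathbb C^d$ as a column $(U_a)_{a\in\Omega}$. We say that $U$ is *spread by* $s$ if every subcolumn $(U_a)_{s(a)=y}$ has squared norm at most $2^{1-m}$.

**Lemma 4.3.** *Let $U$ be a contraction with $\|U_a\|\le2^{-m-c_0}$ for all $a$. Then $U=U^0+U^1+\dots+U^p$ with $p\le m$, where:*

- *each $U^i$ is a contraction with $\|U^i_a\|\le\|U_a\|$ for all $a$;*
- *$\|U^0\|_2^2\le2^{-m}D$;*
- *each $U^i$ with $i\ge1$ is spread by some member of $\mathcal S$.*

*Proof.* If $\|U\|_2^2\le2^{-m}D$, we stop. Otherwise Theorem 4.2 applies to $A_a=U_a^*U_a$ and provides $s$. Let $A^y=\sum_{s(a)=y}A_a$, and let $\Pi_y$ be its spectral projection for $(2^{1-m},\infty)$. Since $A\le I$,
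$$\tfrac12\sum_y\mathrm{tr}(\Pi_yA^y)\le\sum_y\mathrm{tr}\big(\Pi_y(A^y-2^{-m}A)\big)\le\tfrac14\,\mathrm{tr}A .$$
Split $U_a=U_a(1-\Pi_{s(a)})+U_a\Pi_{s(a)}$. Both columns are contractions, because $\Pi_y$ commutes with $A^y$. The first is spread by $s$. The squared Hilbert–Schmidt norm of the second is at most half that of $U$.

Repeat with the second column. As $\|U\|_2^2\le D$, the process stops after at most $m$ steps. ∎

Fix $\ell\le m$ and a surjective additive map $\varpi:\mathrm{GF}(2^m)\to(\mathbb Z_2)^\ell$. For $v\in(\mathbb Z_2)^\ell$ define
$$X_v=\{(a,b)\ :\ \varpi\big(s(a)s'(b)\big)\ne v\ \text{ for all }s,s'\in\mathcal S\}.$$
For $z\in M_K(M_d)$, let $[z]$ be the largest operator norm of a block row or block column of $z$. Then $\|z\|\le K^{1/2}[z]$. Multiplying the entries $z_{ab}$ by scalars of modulus at most 1 increases neither $[z]$ nor $\|z\|_2$.

**Lemma 4.4.** *For every $z$ and $v$ there are $w,z'$ such that $z=w+z'$ on $X_v$ and*
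$$\|w\|\le2^{m+c_0}[z],\qquad[z']\le3n^32^\ell\,[z],\qquad\|z'\|_4\le3n^32^{\ell-m/4}\|z\|_4 .$$

*Proof.* By homogeneity assume $[z]=1$. Let $w$ be the part of the singular value decomposition of $z$ with singular values at most $2^{m+c_0}$. Then $z-w$ is a sum of at most $n$ dyadic parts $U\Sigma V^*$. In each, $U$ and $V$ are isometries from some $\mathbb C^D$, and $\mu\le\Sigma\le2\mu$ for some $\mu\ge2^{m+c_0}$.

From $U=zV\Sigma^{-1}$ and $V=z^*U\Sigma^{-1}$ we get $\|U_a\|,\|V_b\|\le1/\mu$. Also $\mu D^{1/4}\le\|z\|_4$.

Apply Lemma 4.3 to $U$ and to $V$. Altogether, $z-w$ becomes a sum of at most $n^3$ pieces $P=U^i\Sigma (V^j)^*$, each satisfying
$$\|P\|\le2\mu,\qquad\|P\|_2\le2\mu\sqrt D,\qquad[P]\le2 .$$
We replace each piece by a matrix $P'$ that agrees with it on $X_v$.

If $i=0$ or $j=0$, then $\|P\|_2\le2\mu\,2^{-m/2}\sqrt D$, and we put $P'=P$.

Otherwise, let $U^i$ and $V^j$ be spread by $s$ and $s'$. We put
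$$P'_{ab}=E\big(s(a),s'(b)\big)\,P_{ab},\qquad E(y,y')=1-2^\ell\,1_{\{\varpi(yy')=v\}} .$$
Then $P'=P$ on $X_v$, and $\|P'\|_2\le2^{\ell+1}\mu\sqrt D$.

Expanding the indicator in characters, we see that $E$ is a sum of $2^\ell-1$ matrices $\pm[\chi(yy')]$, where $\chi$ is a nontrivial additive character of the field. These are Hadamard matrices, so $\|E\|\le2^{\ell+m/2}$.

Now $P'$ is the product of three operators: the direct sum of the subcolumns $(U^i_a)_{s(a)=y}$, then $E\otimes\Sigma$, then the adjoint of the corresponding direct sum for $V^j$. Therefore
$$\|P'\|\le2^{1-m}\cdot2^{\ell+m/2}\cdot2\mu=4\mu\,2^{\ell-m/2}.$$

In both cases $[P']\le2^{\ell+1}$ and
$$\|P'\|_4\le\big(\|P'\|\,\|P'\|_2\big)^{1/2}\le3\cdot2^{\ell-m/4}\mu D^{1/4}\le3\cdot2^{\ell-m/4}\|z\|_4 .$$
Let $z'$ be the sum of all the $P'$. ∎

Iterating this lemma leaves an error that is small only in a tracial sense. The next lemma shows that this suffices.

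**Lemma 4.5.** *Let $K\ge16$. Assume that for every $d$ and all contractions $z_{ab}\in M_d$, $(a,b)\in X$, there is $w\in M_K(M_d)$ with $\|w\|\le L$ and $\|z_{ab}-w_{ab}\|_1\le K^{-10}d$ on $X$. Then $\kappa(X)\le8L$.*

*Proof.* We check (4.1). Let $M$ be supported on $X$, and put
$$S=\sum\|M_{ab}\|_1,\qquad\sigma=\Big(\sum M_{ab}^*M_{ab}+M_{ab}M_{ab}^*\Big)^{1/2}.$$
The triangle inequality for the trace norm of a column gives $\mathrm{tr}\,\sigma\le2S$.

Let $R=K^3$. For $j\in\mathbb Z$, let $P_j$ be the spectral projection of $\sigma$ for $(R^{j-1},R^j]$, and let $P_{\le j}=\sum_{i\le j}P_i$. Then
$$\sum\nolimits_jR^j\,\mathrm{rk}P_j\le2RS,\qquad\|M_{ab}P_{\le j}\|\le R^j,\qquad\|P_{\le j}M_{ab}\|\le R^j .$$
Hence the sum of the blocks $P_iM_{ab}P_j$ with $|i-j|\ge2$ has trace norm at most $2\sum_jR^{j-2}\,\mathrm{rk}P_j\le4S/R$.

With $Q_j=P_j+P_{j-1}$, the remaining blocks add up to $\sum_jQ_jM_{ab}Q_j-\sum_jP_jM_{ab}P_j$. Put $M^j=[Q_jM_{ab}Q_j]$ and $S_j=\sum_{a,b}\|M^j_{ab}\|_1$. Summing over $a,b$, we obtain
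$$S\le2\sum\nolimits_jS_j+4S/K .$$

Apply the hypothesis on the range of $Q_j$ to contractions norming the entries of $M^j$. It gives
$$S_j\le L\|M^j\|_1+K^{-8}R^j\,\mathrm{rk}Q_j .$$
The $Q_j$ with $j$ of a given parity are orthogonal, so $\sum\|M^j\|_1\le2\|M\|_1$. Also $\sum R^j\,\mathrm{rk}Q_j\le4K^6S$. Thus
$$S\le4L\|M\|_1+(8K^{-2}+4K^{-1})S,$$
and the lemma follows. ∎

**Proposition 4.6.** *Fix an integer $r\ge8$. Let $n$ be a sufficiently large multiple of $r^2$, and take $m=n/r$ and $\ell=n/r^2$. Then:*

1. *$\kappa(X_v)\le K^{1/2+102/r}$ for every $v$;*
2. *some $3r^2$ of the sets $X_v$ cover $\Omega\times\Omega$;*
3. *some $X_v$ has at least $3K^2/4$ elements.*

*Proof.* Given contractions on $X_v$, extend them by zero to a matrix $z$. Then $[z]\le K^{1/2}$ and $\|z\|_4\le K^{5/4}d^{1/4}$.

Apply Lemma 4.4 repeatedly, each time to the latest remainder, for $T=100r$ steps. We obtain $z=w+z_T$ on $X_v$, with
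$$\|w\|\le T\,2^{m+c_0}(3n^32^\ell)^TK^{1/2}=K^{1/2+101/r+o(1)}.$$
Since $\ell\le m/8$, we also have, for large $n$,
$$\|z_T\|_4\le(3n^32^{-m/8})^TK^{5/4}d^{1/4}\le K^{-10}d^{1/4}.$$
So each entry of $z_T$ has trace norm at most $K^{-10}d$. All these estimates are uniform in $d$, and Lemma 4.5 gives (1).

For a uniformly random $v$, a given pair $(a,b)$ lies outside $X_v$ with probability at most $|\mathcal S|^22^{-\ell}=K^{-1/r^2+o(1)}$. This gives (3). With $3r^2$ independent choices of $v$, the expected number of uncovered pairs is at most $K^{-1+o(1)}<1$. This gives (2). ∎

*Proof of Theorem B(1).* We may assume $\varepsilon<1$. Choose $r\ge8$ with $(2-\varepsilon)(\frac12+\frac{102}r)\le1$, and put $k_\varepsilon=3r^2$.

Suppose first that $C$ is large. Take the largest multiple $n$ of $r^2$ with $K^{1/2+102/r}\le C$. Then $K\ge2^{-r^2}C^{2-\varepsilon}$. Let $X_{v_1},\dots,X_{v_{k_\varepsilon}}$ cover $\Omega\times\Omega$, and put $p=\lfloor k/k_\varepsilon\rfloor$.

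Consider the group $\Omega'=\mathbb Z_p\times\Omega$ and the patterns
$$\big\{((i,a),(i',b)):\ i-i'=u,\ (a,b)\in X_{v_j}\big\}\qquad(u\in\mathbb Z_p,\ j\le k_\varepsilon).$$
There are at most $k$ of them, and they cover $\Omega'\times\Omega'$. Up to a permutation of the columns, each is a direct sum of copies of some $X_{v_j}$. So each has $\kappa\le C$, and Lemma 4.1 gives
$$u(k,C)\ge pK\ge c_\varepsilon kC^{2-\varepsilon}.$$

For the remaining bounded range of $C$, use the $k$ diagonals of $\mathbb Z_k\times\mathbb Z_k$. They have $\kappa=1$, so $u(k,C)\ge k$, and we decrease $c_\varepsilon$ if necessary. ∎

By [P, Th. 3.1, Rem. 3.4], a choice of signs on a set with constant $C$ extends to a function bounded by 1, with norm $O(C^2\log 2C)$ in the Fourier–Stieltjes algebra $B(G)=C^*(G)^*$. Here too the exponent is optimal.

**Corollary 4.7.** *For $\varepsilon>0$ and all large $C$, there are a set $\Lambda$ in a free group $F$, with $C(\Lambda)\le C$, and signs on $\Lambda$ with the following property. Every extension $\varphi$ of these signs with $\sup_F|\varphi|\le1$ satisfies $\|\varphi\|_{B(F)}\ge c'_\varepsilon C^{2-\varepsilon}$, where $c'_\varepsilon>0$ depends only on $\varepsilon$.*

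*Proof.* Choose $r$ and $n$ as above, and $X_v$ as in Proposition 4.6(3). On $\Lambda(X_v)$ take the signs $\chi(a+b)$. For $x$ as in (4.2),
$$\mathrm{Re}\,\langle\varphi,x\rangle\ge K\big(\tfrac34K^2-\tfrac14K^2\big)=K^3/2 .$$
Hence $\|\varphi\|_{B(F)}\ge K/2$. ∎

## 5. A completely Sidon set in a torsion group

The group is an infinitely generated version of Osin's torsion groups with positive first $L^2$-Betti number [Os]. The dimension count below is the one behind the inequality of Peterson and Thom [PT]. Invariant random forests were brought to bear on Fourier–Stieltjes algebras by Epstein and Monod [EM].

We use a theorem of Olshanskii [Ol], in the form given in [Os, Lemma 2.1]. Let $H$ be a hyperbolic group, let $w\in H$ have infinite order, and let $S\subset H$ be finite. Then there are arbitrarily large $m$ such that $H/\langle\!\langle w^m\rangle\!\rangle$ is hyperbolic, $w$ has order $m$ in this quotient, and the quotient map is injective on $S$.

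*Proof of Theorem C.* Fix $0<\varepsilon<1/2$.

*The group.* List the words in $x_1,x_2,\dots$ as $w_1,w_2,\dots$, with repetitions if necessary, so that $w_i$ involves only $x_1,\dots,x_i$. Starting from $G_0=\{1\}$, we define hyperbolic groups $G_i$ as follows.

If $w_i$ has finite order in $G_{i-1}*\langle x_i\rangle$, let $G_i$ be this free product. Otherwise add a relation $w_i^{m_i}=1$ given by Olshanskii's theorem, with $m_i\ge2^i/\varepsilon$. For $S$ take the union of the finite cyclic groups generated by $w_1,\dots,w_{i-1}$.

Let $J$ be the set of indices at which a relation is added. The limit group
$$G=\langle x_1,x_2,\dots\mid w_j^{m_j}\ (j\in J)\rangle$$
is a torsion group. In it, $w_j$ has order exactly $m_j$ for each $j\in J$, and $\sum_J1/m_j\le\varepsilon$.

*The forest.* Let $E=G\times\mathbb N$ be the edge set of the Cayley graph, where $(g,i)$ goes from $g$ to $gx_i$. Let $Z\subset\ell_2(E)$ be the closed span of the finite cycles. It is generated by the translates of the cycles read along the relators.

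The cycle of $w_j^{m_j}$ is invariant under the subgroup $\langle w_j\rangle$, which has order $m_j$. So its translates span a subspace of von Neumann dimension at most $1/m_j$. Consequently
$$\sum\nolimits_i\langle P_Z\,e_{(1,i)},e_{(1,i)}\rangle=\dim_GZ\le\varepsilon .$$

Let $\mathfrak F\subset E$ be the determinantal random set with kernel $Q=I-P_Z$ (see [L]). Thus, for distinct edges $f_1,\dots,f_p$,
$$\mathbb P(f_1,\dots,f_p\in\mathfrak F)=\det\big[\langle Qe_{f_i},e_{f_j}\rangle\big].$$
Its law is $G$-invariant, and each edge belongs to it with probability at least $1-\varepsilon$.

The vectors $Qe_f$ along a cycle are linearly dependent, so $\mathfrak F$ is almost surely a forest. Since $\varepsilon<1/2$, there are therefore no parallel edges. So the $x_i$ are distinct, and $\Lambda=\{x_i:i\ge1\}$ is infinite.

*Interpolation.* Given unitaries $z_i$, label the edge $(g,i)$ by $z_i$, and the reversed edge by $z_i^*$. Let $k_{\mathfrak F}(x,y)$ be the product of the labels along the path from $x$ to $y$ in $\mathfrak F$, or $0$ if there is no such path.

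On a component with root $o$ we have $k_{\mathfrak F}(x,y)=k_{\mathfrak F}(o,x)^*k_{\mathfrak F}(o,y)$. So $k_{\mathfrak F}$ is a positive kernel. By invariance, $\varphi(g)=\mathbb E\,k_{\mathfrak F}(1,g)$ is p.d. on $G$, and
$$\varphi(1)=I,\qquad\|\varphi(x_i)-z_i\|\le2\varepsilon\quad\text{for all }i.$$
In finite dimension every contraction is the mean of two unitaries, so the same approximation holds for contractions $z_i$. Iterating on the error, as in [P, Lemma 2.2], gives $C(\Lambda)\le(1-2\varepsilon)^{-1}$. Since $\varepsilon$ is arbitrary, the theorem follows. ∎

## 6. Remarks and open questions

### 6.1. Commutative Sidon sets

The question in [P, Rem. 3.4] is also raised for classical Sidon sets, where the known bound for two sets is $O(C^2\log C)$. There the exponent 2 is already optimal for two sets.

**Proposition 6.1.** *For arbitrarily large $C$ there are two sets in an abelian group, each with Sidon constant at most $C$, whose union has Sidon constant at least $c\,C^2/\log C$, where $c>0$ is absolute.*

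*Proof.* Let $\Omega=(\mathbb Z_2)^n$ with its uniform probability, and let $(\zeta_i)_{i\in\Omega}$ be the coordinates on $\mathbb T^\Omega$. For $S\subset\hat\Omega$, consider the set $\Lambda_S=\{\chi\zeta_i:\chi\in S,\ i\in\Omega\}$ of characters of $\Omega\times\mathbb T^\Omega$. For functions $f_i$ on $\Omega$ we have
$$\Big\|\sum f_i\zeta_i\Big\|_\infty=\max_y\sum|f_i(y)|\ge\sum\|f_i\|_{L_1}.\tag{6.1}$$
Taking $f_i=1_{\{i\}}$, which is the familiar address function, shows that $\Lambda_{\hat\Omega}$ has Sidon constant at least $K=2^n$.

For random signs $\epsilon_\chi$, the contraction principle [LT, Th. 4.12] gives
$$\mathbb E\sup_f\Big|\sum\epsilon_\chi|\hat f(\chi)|\Big|\le2\,\mathbb E\Big\|\sum\epsilon_\chi\chi\Big\|_\infty\le2\sqrt{2K\log2K},$$
where $f$ runs over the real unit ball of $L_1(\Omega)$. Fix signs satisfying this bound, and put $S_\pm=\{\chi:\epsilon_\chi=\pm1\}$.

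If $f$ has spectrum in one of the sets $S_\pm$, so do its real and imaginary parts. Hence $\sum|\hat f(\chi)|\le C\|f\|_{L_1}$ with $C=4\sqrt{2K\log2K}$. By (6.1), both sets $\Lambda_{S_\pm}$ have Sidon constant at most $C$. ∎

### 6.2. Exact orders of growth

For completely Sidon sets we have only
$$\tfrac12C^{4/3}\le u(2,C)\le O(C^2\log 2C).$$
By Lemma 4.1, the exponent 2 would follow from a partition of $\Omega\times\Omega$ into two patterns with $\kappa\le K^{1/2+o(1)}$. We do not know whether a random partition has this property.

As for the Fatou–Zygmund constant, let $G$ be a finite group and $\Lambda=G\setminus\{1\}$. Then $C(\Lambda)\le|\Lambda|^{1/2}$ by Cauchy–Schwarz, while the function $\varphi=-1$ shows that $FZ(\Lambda)\ge|\Lambda|$. So the exponent in Theorem A cannot be smaller than 2. Can it be taken arbitrarily close to 2?
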